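\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\G{\mathbb{G}}
\newcommand\M{\mathcal{M}}
\newcommand\F{\mathcal{F}}
\newcommand\R{\mathcal{R}}
\newcommand\Sc{\mathcal{S}}
\newcommand\T{\mathcal{T}}
\newcommand\V{\mathcal{V}}
\newcommand\Ex{\operatorname{Ex}}
\newcommand\Hom{\operatorname{Hom}}

\begin{document}

\title[Cohomology of Mapping Class Groups of Shifts]{The Rational Cohomology of Mapping Class Groups of Irreducible Shifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping class group $\M_A$ of a shift of finite type, introduced by Boyle, consists of the isotopy classes of its self flow equivalences. For every irreducible matrix $A$ other than a permutation we determine the rational cohomology of $\M_A$ in terms of the algebraic $K$-theory of $\Q$ and the cohomology of $GL_r(\Z)$, where $r$ is the rank of the Bowen--Franks group. The answer depends only on $r$. The group $\M_A$ maps onto a subgroup of index at most two in $GL_r(\Z)\times GL_r(\Z)$. The cohomology of the kernel is polynomial, with $r^2$ generators of degree $2$ and one generator in each of the degrees $4,8,12,\dots$. In a range of degrees that grows with $r$, the Bowen--Franks representation is a rational cohomology isomorphism.
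\end{abstract}

\maketitle

\section{Introduction}

Mapping class groups play the same role for flow equivalence of shifts of finite type as automorphism groups do for conjugacy. Let $A$ be an irreducible nonnegative integer matrix which is not a permutation. A flow equivalence is a homeomorphism of mapping tori preserving the direction of the flow, and $\M_A$ is the group of isotopy classes of self flow equivalences of the edge shift of $A$. Parry and Sullivan \cite{PS} proved that $\det(I-A)$ is an invariant of flow equivalence, and Bowen and Franks \cite{BF} proved the same for the cokernel of $I-A$. Boyle \cite{B02} introduced $\M_A$ and its action on this cokernel, the Bowen--Franks representation. Boyle and Chuysurichay \cite{BC} began a systematic study of $\M_A$. One of their questions concerns the first homology of the kernel of that representation.

For automorphism groups, Wagoner \cite{W87} built a classifying space out of Markov partitions and related it to $K_2$. Boyle and Wagoner \cite{BW} developed the analogy between flow equivalence and the row operations of $K$-theory. It has been hard to extract homology from these constructions (see \cite{E19}), and we know of no published computation of the higher homology of any $\M_A$. The topological full groups of one-sided shifts are much better understood, by work of Brown \cite{Br}, Matui \cite{M15}, Szymik and Wahl \cite{SW} and Li \cite{L25}.

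We rely on the following two theorems. The first one is needed only when $\det(I-A)\ne0$.

\begin{thm}[Franks \cite{F84}, Huang \cite{H94}, Boyle \cite{B02}]\label{thm:1}
Let $A$ and $A'$ be irreducible, not permutations, and suppose that $\det(I-A)=\det(I-A')$. Then every isomorphism between their Bowen--Franks groups is induced by a flow equivalence.
\end{thm}

Homology and cohomology are rational unless we say otherwise, and ``acyclic'' means rationally acyclic. We identify a category with its nerve.

For a partial order $\prec$ on $\{1,\dots,n\}$, let $T^\prec$ be the group of integer matrices with unit diagonal whose other nonzero entries are in positions $(i,j)$ with $i\prec j$. The simplices of the Volodin complex $\V_n$ are the tuples $(w_0,\dots,w_k)$ in $SL_n(\Z)$ which lie in a single coset $wT^\prec$. Put $\Q[\Delta^k]=\Q[t_0,\dots,t_k]/(\sum t_j-1)$. Let $\G=GL(\Q[\Delta^\bullet])$ be the stable simplicial general linear group. We identify each of its components, by a translation, with $\G_0=SL(\Q[\Delta^\bullet])$.

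\begin{thm}[Suslin \cite{S81,S82}, Borel \cite{Bo74}; see also {\cite[IV.11]{We}}]\label{thm:2}
The map $\ell:\V_n\to\G_0$, $(w_0,\dots,w_k)\mapsto\sum t_jw_j$, is an isomorphism on $H_q$ when $n$ is large compared with $q$. Moreover $H^*(\G_0)=\Q[x_4,x_8,x_{12},\dots]$, where $\deg x_i=i$.
\end{thm}

To obtain this form, recall that Suslin proves stability for $\V_n$. He also proves that $\V_\infty/SL(\Z)$ is integrally acyclic and is the homotopy fibre of $BSL(\Z)\to BSL(\Z)^+$. Since $\Z$ is regular, $BSL(\Z)^+\simeq BSL(\Z[\Delta^\bullet])$. A map from an integrally acyclic space to $BSL(\Z)$ lifts to that fibre in only one way up to homotopy. So the equivariant map $\ell:\V_\infty\to SL(\Z[\Delta^\bullet])$ is an equivalence. Finally, for $i\ge2$ the group $K_i(\Z)\otimes\Q=K_i(\Q)\otimes\Q$ is $\Q$ if $i=5,9,\dots$, and is zero otherwise. We write $\beta_q=\dim H_q(\G_0)$.

In this paper we first show that a category of graphs, whose morphisms eliminate vertices, is a classifying space for $\M_A$. Interpolating the matrices $(I-A)^{-1}$ maps this category to $\G$. This is a higher form of the Parry--Sullivan determinant, in the spirit of higher torsion \cite{I02}. We then compare a graph with the graph obtained by deleting some of its vertices, and use induction on the homological degree.

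The conclusion is Theorem \ref{thm:main}. Let $r$ be the corank of $I-A$ and put
$$\Lambda_r=\{(g,g')\in GL_r(\Z)\times GL_r(\Z):\det g=\det g'\}.$$
Then $\M_A$ has the rational cohomology of the homotopy orbit space
\begin{equation}\label{equ:Y}
Y_r=\big(K(\Q^{r\times r},2)\times\G_0\big)_{h\Lambda_r},
\end{equation}
where $(g,g')$ acts on both factors by $m\mapsto gmg'^{-1}$. We do not treat integral coefficients or reducible shifts.

\section{Some Categories of Graphs and the Map to $K$-Theory}

Graphs are finite and directed. A graph $\Gamma$ has vertex set $\Gamma^0$ and adjacency matrix $A_\Gamma$. We let $M_\Gamma=A_\Gamma-I$ act on integer row vectors, and we denote its cokernel and kernel by $B(\Gamma)$ and $Z(\Gamma)$. The graph is \emph{nonsingular} if $Z(\Gamma)=0$, and its \emph{sign} is then that of $\det(I-A_\Gamma)$. It is \emph{admissible} if exactly one strongly connected component contains a cycle, and this \emph{cyclic component} is not a single cycle.

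A \emph{marked graph} is an admissible graph $\Gamma$ with distinct vertices $v_1,\dots,v_p$, the \emph{marks}, subject to two conditions. The \emph{core} $\Gamma^\circ$, obtained by deleting the marks, is admissible. Each mark is joined in both directions to the cyclic component of $\Gamma^\circ$ by paths with no marks in their interior. If we \emph{forget} a mark, keeping it as an ordinary vertex, we again get a marked graph.

Cutting bi-infinite paths at the marks gives \emph{segments}, which may be finite or infinite. We pad a segment starting at $v_a$ on the left with a blank letter $\alpha_a$, and one ending at $v_a$ on the right with a blank letter $\omega_a$. The padded segments and the constant blank sequences form a shift of finite type $(X_\Gamma,\sigma)$. Let $\R_p$ be the groupoid of graphs with $p$ marks, whose morphisms are the isotopy classes of those flow equivalences of the shifts $X_\Gamma$ that send padding to padding letter by letter. The automorphism groups in $\R_0$ are the groups $\M_A$. Restricting to the core is a functor $\R_p\to\R_0$. Forgetting a mark is a functor $\R_p\to\R_{p-1}$, since a flow equivalence can be applied segment by segment.

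A flow equivalence gives a \emph{flow code}, that is, a local homeomorphism $\varphi:X_\Gamma\to X_{\Gamma'}$ with $\varphi(\sigma x)=\sigma^{k(x)}\varphi(x)$ for a continuous function $k$. We choose $\varphi$ to respect the padding. Two flow equivalences are isotopic exactly when their flow codes satisfy $\varphi'=\sigma^b\varphi$ with $b$ continuous \cite[Theorem 3.1]{BCE}.

Suppose that a set of vertices of $\Gamma$ contains the marks and meets every cycle. Its \emph{first return graph} has these vertices, and its edges are the paths between them whose interior avoids them. Let $\F_p$ be the category of graphs with $p$ marks in which a morphism $\Gamma'\to\Gamma$ identifies $\Gamma'$ with a first return graph of $\Gamma$. There is an evident functor $\F_p\to\R_p$. The following is an analogue for flows of Wagoner's theorem \cite{W87}.

\begin{prop}\label{prop:F}
The functor $\F_p\to\R_p$ is a homotopy equivalence.
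\end{prop}

\begin{proof}
Restriction to the cyclic component is a deformation retraction of $\F_p$. Call an edge \emph{redundant} if it is the only edge leaving its source and the only edge entering its range. On strongly connected graphs, contraction of the redundant edges is a fibred functor. Its fibres are products of categories of nonempty finite ordered sets (pointed, at the marks) and increasing injections, so they are contractible. We may therefore consider only strongly connected graphs without redundant edges. By Quillen's Theorem A \cite{Q73} we must show, for each such $E$, that the category $\F_p/E$ of pairs $(\Gamma,\varphi)$ with $\varphi\in\R_p(\Gamma,E)$ is contractible.

\emph{Step 1: Markov families.}
A \emph{rectangle} is a nonempty clopen set $\Pi\subset X_E$ containing no constant blank sequence, together with an operation $[x,y]$ on $\Pi$ which is splicing at some time $n$. This means that $[x,y]_i=x_i$ for $i<n$ and $[x,y]_i=y_i$ for $i\ge n$. Put $\Pi^+(x)=[x,\Pi]$ and $\Pi^-(x)=[\Pi,x]$. We say that $\Pi$ \emph{precedes} $\Pi'$ at $x$ if
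$$\Pi'^+(x)\subset\Pi^+(x),\qquad \Pi^-(x)\subset\Pi'^-(x).$$
The segments starting at a given mark at a given time form an \emph{initial} rectangle, and \emph{final} rectangles are defined likewise.

A \emph{Markov family} is a shift-invariant set of rectangles with finitely many orbits, which includes the initial and final rectangles and covers all segments. We require that the members containing any point be linearly ordered by precedence, an initial rectangle coming first and a final one last. Let $\mathcal P_E$ be the poset of Markov families under inclusion.

Choose measures $\mu^\pm$ of full support on the sets $\Pi^\pm(x)$, which $\sigma$ multiplies by $\lambda^{\pm1}$ for some $\lambda>1$. For $p=0$ take the Perron--Frobenius measures. For $p>0$ take $\lambda$ large, give $\mu^+$-mass $\lambda^{-n}$ to a segment ending at time $n$, and give $\mu^-$-mass $\lambda^n$ to one starting at time $n$. For a member of a Markov family the numbers $\mu^\pm(\Pi^\pm(x))$ do not depend on $x$. Set
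$$t(\Pi)=\tfrac12\log_\lambda\big(\mu^-(\Pi^-(x))/\mu^+(\Pi^+(x))\big).$$
Then $t(\sigma\Pi)=t(\Pi)-1$, and $t$ increases strictly along precedence.

If $\Pi$ precedes $\Pi'$ at $x$, call $[\Pi^-(x),\Pi'^+(x)]$ a \emph{crossing}. A member which lies between $\Pi$ and $\Pi'$ at one point of a crossing contains the whole crossing. So a family $\mathcal U$, with each $\Pi$ placed at height $t(\Pi)$, is a Markov cross section. It is described by the marked graph $\Gamma_{\mathcal U}$ whose vertices are the orbits of rectangles and whose edges are the orbits of crossings of consecutive rectangles. Here the initial and final rectangles at $v_a$ together give the $a$-th mark. This defines a functor $\mathcal P_E\to\F_p/E$.

\emph{Step 2: contraction.}
Let $\mathcal P_E^L$ consist of the families in which the points of each rectangle agree on $[n-L,n+L]$ for some splicing time $n$. We claim that $\mathcal P_E$ and $\mathcal P_E^L$ are contractible.

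Fix finitely many families. For real $a,b$ define $f_{a,b}(\mathcal U)$ by cutting every member $\Pi$ which is not initial or final into smaller rectangles. We partition its futures according to the coordinates $i<t(\Pi)+b$, and its pasts according to the coordinates $i\ge t(\Pi)-a$. The result is a Markov family, because $t$ is monotone. The times $t(\Pi)$ which occur lie in finitely many classes modulo $\Z$, so their nonzero differences exceed some $\delta>0$. Hence $f_{a,b}(\mathcal U)\cup f_{a',b'}(\mathcal U)$ is also a Markov family when only one parameter changes, by at most $\delta$.

Thus all the poset maps $f_{a,b}$ are homotopic. For very negative $a,b$ we get the inclusion. For large integers $a,b$ the image lies below a single family, formed by the initial and final rectangles and the cylinders of all words of length $a+b$ that are not entirely blank. This proves the claim.

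\emph{Step 3.}
Let $\mathcal C\subset\F_p/E$ be a full subcategory with finitely many objects. A first return map sends Markov families to Markov families. So we can form the Grothendieck constructions $\int_{\mathcal C}\mathcal P^L\subset\int_{\mathcal C}\mathcal P$, and by Step 2 both project to $\mathcal C$ by equivalences. The graphs $\Gamma_{\mathcal U}$ give a functor $\int_{\mathcal C}\mathcal P\to\F_p/E$. The families of vertex cylinders give a section of the projection, on which this functor is the inclusion of $\mathcal C$.

Choose a flow code $\varphi$ for each object of $\mathcal C$. The function $k$ and each coordinate of $\varphi$ depend on finitely many coordinates. So for large $L$, on any set of points agreeing on $[-L,L]$, the map $\varphi$ is injective and commutes with splicing at time $0$. It therefore sends the members of a family in $\mathcal P^L_\Gamma$ to rectangles, well defined up to a shift. It also preserves precedence, since the sum of $k$ between two splicing times is constant on a crossing. We get maps $\mathcal P^L_\Gamma\to\mathcal P_E$ which do not change $\Gamma_{\mathcal U}$. For large $L$ they are compatible with the morphisms of $\mathcal C$, because the finitely many functions $b$ involved are then constant on the rectangles. So the inclusion of $\mathcal C$ factors up to homotopy through the contractible poset $\mathcal P_E$.
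\end{proof}

Consequently a functor on $\F_p$ which inverts all morphisms descends to $\R_p$. For example, a morphism $\Gamma'\to\Gamma$ gives a quasi-isomorphism of the complexes
$$C(\Gamma)=\big(\Z^{\Gamma^0}\xrightarrow{M_\Gamma}\Z^{\Gamma^0}\big).$$
It is the inclusion in degree $0$. In degree $1$ it sends $v$ to the sum of the endpoints of all paths from $v$, the trivial one included, which avoid $\Gamma'^0$ after their start. So flow equivalences act on $B(\Gamma)$, on $Z(\Gamma)$ and on the cokernel $B'(\Gamma)$ of the transpose of $M_\Gamma$. The first of these actions is the Bowen--Franks representation.

The \emph{triple} $(K;e;\rho)$ of a marked graph is functorial in the same way. Here $K$ is $\Z^{\Gamma^0}$ modulo the unmarked rows of $M_\Gamma$, the element $e_a$ is the class of the vertex $v_a$, and $\rho_a$ is the class of its row. Thus
$$K/\langle\rho\rangle=B(\Gamma),\qquad K/\langle e\rangle=B(\Gamma^\circ),$$
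and forgetting $v_a$ divides $K$ by $\rho_a$. Suppose that $\Gamma$ is nonsingular, and let $G$ be the block of $(I-A_\Gamma)^{-1}$ on the marks. Then the $\rho_a$ are a basis of $K\otimes\Q$, and
\begin{equation}\label{equ:G}
e=-G\rho\ \text{ in }K\otimes\Q,\qquad \det(I-A_{\Gamma^\circ})=\det(I-A_\Gamma)\det G.
\end{equation}
We denote by $\T(\Gamma)$ the group of automorphisms of $\Gamma$ in $\R_p$ which act trivially on $K$.

For $R\subset\Gamma^0$ let $\Ex(\Gamma,R)$ be the following category. Its objects are finite sets $Y$ with a map to $\Gamma^0$, and $[Y]\in\Z^{\Gamma^0}$ counts their elements. To \emph{expand} an element over $j\in R$ is to replace it by the edges leaving $j$, each placed over its range. A morphism $Y\to Y'$ is a finite forest of successive expansions together with a bijection from its leaves to $Y'$. Its \emph{firing vector} $y\in\Z^R$ counts the expansions at each vertex, so that $[Y']=[Y]+yM_\Gamma$. Call $Y$ \emph{large} if some expansion increases every coordinate of $[Y]$. The next lemma adapts the method of Brown and Stein \cite{Br,St}.

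\begin{lemma}\label{lemma:Ex}
(a) On each component of $\Ex(\Gamma,R)$ the firing vector defines a homomorphism $\pi_1\to\{y\in\Z^R:yM_\Gamma=0\}$. The covering space belonging to its kernel is acyclic.

(b) If $Y,Y'$ are large and $[Y']=[Y]+yM_\Gamma$ with $y\in\Z^R$, then they have a common expansion for which the firing vectors differ by $y$.

(c) A nonempty full subcategory of a component which is closed under expansion is homotopy equivalent to that component.
\end{lemma}

\begin{proof}
(a) The covering spaces in question are the components of the category of pairs $(Y,c)$, $c\in\Z^R$, in which a morphism adds its firing vector to $c$. Filter its nerve by the number of expansions in the composite forest of a simplex. The subforests of a forest form a distributive lattice. The proper part of this lattice is contractible unless the lattice is Boolean, that is, unless only roots are expanded. All automorphism groups are finite. So the homology is computed by the cubical complex of pairs $(Y,c)$ with a subset of $Y$ to be expanded once, modulo isomorphism. This is the Koszul complex of the polynomials
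$$s_j\prod_i x_i^{(A_\Gamma)_{ji}}-x_j\quad(j\in R)\qquad\text{in }\ \Q[x_i,s_j^{\pm1}:i\in\Gamma^0,\ j\in R].$$
Consider their common zeros at which $\{i:x_i\neq0\}$ is a given set $S$. The equations with $j\in S\cap R$ determine the corresponding $s_j$. So these zeros have codimension at least $|\Gamma^0\setminus S|+|S\cap R|\ge|R|$. The ring is Cohen--Macaulay, hence the Koszul complex has no homology in positive degrees.

(b) Let $z,z'$ be firing vectors of expansions which increase all coordinates of $[Y]$ and of $[Y']$. Write $y=y^+-y^-$ with $y^\pm\ge0$. For large $m$ we can fire $mz$, $mz'$, $y^+$ in this order from $Y$, and $mz'$, $mz$, $y^-$ from $Y'$. The results are isomorphic.

(c) Two forests on the same set have a union. So the expansions of a given object which lie in the subcategory form a nonempty directed set, and Theorem A applies.
\end{proof}

Suppose that $\Gamma$ is admissible and strongly connected, and that $R=\Gamma^0$. Then every nonempty $Y$ is large, and such sets represent all elements of $B(\Gamma)$. Let $\Omega_Y$ be the space of infinite paths starting from elements of $Y$, and let $V(Y)$ be its group of prefix replacement homeomorphisms. The prefix replacements $\Omega_{Y'}\to\Omega_Y$ form a directed preorder, on which $V(Y)$ acts freely with quotient the component of $Y$. So the lemma gives a surjection
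\begin{equation}\label{equ:V}
V(Y)\longrightarrow Z(\Gamma)\quad\text{with acyclic kernel}
\end{equation}
(compare \cite{M15,L25}).

Let $\varepsilon$ be an edge from $i$ to an unmarked vertex $j\ne i$. Expanding $\varepsilon$ inside the set of edges leaving $i$ adds row $j$ of $M_\Gamma$ to row $i$. This \emph{row expansion} is a zigzag in $\F_p$. Indeed, insert a vertex $j'$ with a single edge to $j$, and redirect to $j'$ all edges entering $j$ except $\varepsilon$. Eliminating $j'$ gives the old graph and eliminating $j$ gives the new one. The induced map on $K$ fixes the class of every vertex. \emph{Column expansions} are defined by reversing all edges.

The next two lemmas are an analogue of the Birman exact sequence. Listing the marks first, we write
$$M_\Gamma=\begin{pmatrix}D&Q\\P&M\end{pmatrix}.$$
Row expansions at the marks with firing matrix $y$ replace $(Q,D)$ by $(Q+yM,D+yP)$. Column expansions at the marks with firing matrix $x$ replace $(P,D)$ by $(P+Mx,D+Qx)$.

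\begin{lemma}\label{lemma:N}
(a) Every flow equivalence from $\Gamma^\circ$ to an admissible graph $C$ is the restriction of a morphism from $\Gamma$ to some marked graph with core $C$.

(b) Suppose that $\Gamma^\circ$ is strongly connected, and let $\mathcal N$ be the group of automorphisms of $\Gamma$ which are trivial on the core. Its elements are zigzags of row and column expansions at the marks and of isomorphisms fixing the core. The firing matrices give a surjection with acyclic kernel
$$\mathcal N\longrightarrow\{(y,x):\ yM=0,\ Mx=0,\ yP+Qx=0\}.$$
\end{lemma}

\begin{proof}
(a) By Proposition \ref{prop:F} it is enough to treat a first return map in either direction. If the core shrinks, eliminate the same vertices from $\Gamma$. If it grows, attach the marks by the same edges.

(b) On the core, the flow code of an element of $\mathcal N$ is $\sigma^b$ with $b$ continuous. The functions $b$ and $k$ and the coordinates of the flow code depend on finitely many coordinates. So for some $L$ the element acts on long segments by
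$$uwu'\longmapsto f(u)\,w\,g(u'),\qquad |u|=|u'|=L,$$
and similarly on half-infinite segments. If it fixes every segment, then $f$ and $g$ are trivial and $b$ extends continuously to $X_\Gamma$, so the element is trivial. Here $f$ is a tuple of elements of the groups $V(Y)$, one for the edges from each mark to the core. Likewise $g$ is such a tuple for the reversed graph. The kernel of the map to the pairs $(f,g)$ consists of finitary permutations of finite segments. It is locally finite, hence acyclic.

Given any pair $(f,g)$, expand two copies of $\Gamma$ until $f$ and $g$ become bijections of edges. Let $(y,x)$ be the image of $(f,g)$ under (\ref{equ:V}). The numbers of edges between marks in the two copies then differ by $yP+Qx$. The pair comes from $\mathcal N$ exactly when these numbers agree. In that case, after further expansions, any element over $(f,g)$ is a graph isomorphism. The statement now follows from (\ref{equ:V}).
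\end{proof}

\begin{lemma}\label{lemma:class}
(a) Let $(K;e;\rho)$ be a triple with $K$ finitely generated and $\rho$ a basis of $K\otimes\Q$. It is the triple of a marked graph of either sign, with all entries of $M_\Gamma$ positive and with arbitrarily many vertices.

(b) Let $\Gamma,\Gamma'$ be nonsingular marked graphs of the same sign, with nonsingular cores. Every isomorphism of their triples is induced by a morphism of $\R_p$. The restriction $\T(\Gamma)\to\T(\Gamma^\circ)$ is onto and has acyclic kernel.
\end{lemma}

\begin{proof}
(a) Extend $e_1,\dots,e_p$ to a list of $p+n$ generators of $K$. Take lifts of the $\rho_a$ as marked rows, and a basis of the relations as unmarked rows. Adjoin one more generator, with the relation that the sum of all generators is zero. Adjust the sign by negating one of the earlier relations. Then add large multiples of the last row to all the others.

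(b) Let $\theta$ be an isomorphism of triples. By (\ref{equ:G}) the cores have the same determinant. So by Theorem \ref{thm:1} some flow equivalence $\psi$ of the cores induces the same map on $K/\langle e\rangle$ as $\theta$. We show that every such $\psi$ lifts to a morphism inducing $\theta$.

By Lemma \ref{lemma:N}(a) we may assume that the cores are equal and strongly connected, and that $\psi$ is the identity. Then $\theta$ changes the class of each unmarked vertex by an integer combination of the $e_a$, which are independent by (\ref{equ:G}). It follows that $P'=P+Mx$ and $Q'=Q+yM$ for integer matrices $x,y$. By Lemma \ref{lemma:Ex}(b), expansions make $P'=P$ and $Q'=Q$. As $M$ is nonsingular, $\theta$ now fixes the class of every vertex, and $\theta(\rho)=\rho'$ gives $D'=D$. This is the required lift. The kernel of the restriction is acyclic by Lemma \ref{lemma:N}(b).
\end{proof}

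We now construct the map to $\G$. A \emph{labelling} of $\Gamma$ assigns disjoint nonempty finite sets $F_v\subset\Q$ to its vertices. The labelled graph is obtained by replacing $v$ with a path through $F_v$ in increasing order. Labellings restrict along morphisms. Those of a fixed graph form a contractible poset under inclusion, because any finite set of them can be joined to a labelling by unused numbers. So, up to homotopy, we may assume that the vertices of our graphs are rational numbers and that morphisms are inclusions. We index the matrices in $\G$ by $\Q$.

Let $\Gamma_0\to\dots\to\Gamma_k$ be such a chain of nonsingular graphs. Put $h=(I-A_{\Gamma_k})^{-1}$. Its block on $\Gamma_j^0$ is $(I-A_{\Gamma_j})^{-1}$. Let $x$ be the diagonal matrix whose entry at $v$ is the sum of the $t_j$ with $v\in\Gamma_j^0$. Define
\begin{equation}\label{equ:alpha}
\alpha(\Gamma_0\to\dots\to\Gamma_k)=I+x(h-I)x.
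\end{equation}
This has the same determinant as $I+(h-I)x^2=h\,(I-A_{\Gamma_k}(I-x^2))$. The matrix $A_{\Gamma_k}(I-x^2)$ is nilpotent, because $\Gamma_0^0$ meets every cycle. So (\ref{equ:alpha}) is invertible over $\Q[\Delta^k]$, and it is compatible with faces and degeneracies. By Proposition \ref{prop:F} we get a map $\alpha$ from the nonsingular part of $\R_0$ to $\G$. We apply it to marked graphs by forgetting the marks.

To show that $\alpha$ is onto in homology we need positive versions of $\V_n$. Call a tuple of matrices $(w_0,\dots,w_k)$ \emph{nested} if $w_j=w_0(I-N_j)$, where $0=N_0\le N_1\le\dots\le N_k$ entrywise and $N_k$ is nilpotent. Faces of nested tuples are nested, since $w_1^{-1}w_j=I-(I-N_1)^{-1}(N_j-N_1)$. Let $\V_n^+\subset\V_n$ consist of the nested tuples. Let $\widetilde\V_n^+$ consist of the nested tuples of matrices
$$z=\begin{pmatrix}w^{-1}&c\\0&1\end{pmatrix}^{-1},\qquad w\in SL_n(\Z),\quad c\in\Z_{>0}^n.$$

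\begin{lemma}\label{lemma:plus}
The maps $\widetilde\V_n^+\to\V_n^+\to\V_n$, where the first is $z\mapsto w$, are homotopy equivalences.
\end{lemma}

\begin{proof}
For the first map we show that the pullback over any simplex $(w_0,\dots,w_k)$ is contractible. Choose $c$ so that all entries of $w_0^{-1}w_kc$ are very large. The same is then true of $c$ and of every $w_i^{-1}w_kc=(I-N_i)^{-1}w_0^{-1}w_kc$. So the vertex given by $(w_k,c)$ can be appended to every simplex of a prescribed finite subcomplex of the pullback.

For the second map, cover $\V_n$ by the contractible subcomplexes spanned by the cosets $wT^\prec$. A nonempty intersection of such cosets is again one. It is therefore enough to show that the nested tuples in $T^\prec$ form a contractible complex. List the pairs $i\prec j$ so that each comes after all other pairs in the interval $[i,j]$. Let $W_m$ be the complex obtained by recording only the first $m$ entries of the matrices, and imposing only the inequalities for these entries. Then $W_0$ is a point. The pullback of $W_m\to W_{m-1}$ over a simplex is contractible, because a finite subcomplex is coned off by a lift of the last vertex with a very negative $m$-th entry.
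\end{proof}

\begin{prop}\label{prop:lower}
Let $\Gamma$ be a nonsingular marked graph with nonsingular core. Then $\alpha_*:H_q(\T(\Gamma))\to H_q(\G_0)$ is onto for every $q$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:2} and Lemma \ref{lemma:plus}, some finite subcomplex $W\subset\widetilde\V_n^+$ maps onto $H_q(\G_0)$. The matrices $(I-N_j)^{-1}$ are entrywise at least $I$, so $W$ has no directed cycles. We order its vertices linearly, compatibly with its simplices.

Realize the triple and sign of $\Gamma$ by a positive matrix $M_0$ with at least $n+2$ unmarked vertices. Let the matrices $z$ act on the first $n+1$ of these vertices. Add a very large multiple of the $(n+2)$-nd unmarked row to the $(n+1)$-st. Put
$$A_z=I+z^{-1}M_0,\qquad h_z=(I-A_z)^{-1}=-M_0^{-1}z.$$
Since $c>0$, all entries of $A_{z_0}-N_k$ are positive for every simplex $s=(z_0,\dots,z_k)$ of $W$.

Set $N_{k+1}=A_{z_0}$. Define an adjacency matrix $A_s$ on the vertices $(v,z_j)$ as follows. There is one edge from $(v,z_j)$ to $(v,z_{j-1})$ for $j\ge1$, and there are $(N_{j+1}-N_j)_{vv'}$ edges from $(v,z_0)$ to $(v',z_j)$. Using $h_{z_j}=h_{z_0}(I-N_j)$, one checks by multiplication that $(I-A_s)^{-1}$ has the blocks
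\begin{equation}\label{equ:H}
H_{zz'}=\begin{cases}h_{z'},&z'\le z,\\ h_{z'}-I,&z'>z.\end{cases}
\end{equation}
Every cycle meets every layer $z_j$, because $N_j$ is nilpotent. So by (\ref{equ:H}) the matrix of a face of $s$ is a first return matrix of $A_s$.

Let $\widehat W$ be the category of all graphs with these vertex sets and matrices, with the morphisms which are inclusions on vertices. It is fibred over the face poset of $W$ in connected groupoids with finite automorphism groups. Hence it has the homology of $W$. The copies of a mark form a path of redundant edges. Contracting these paths gives marked graphs with the triple and sign of $\Gamma$. By Lemma \ref{lemma:class}(b) we obtain a map $\widehat W\to B\T(\Gamma)$.

It remains to evaluate $\alpha$ on $\widehat W$. The matrix $x$ in (\ref{equ:alpha}) is a scalar $x_z$ on the layer $z$, and on each simplex some $x_z$ equals $1$. By (\ref{equ:H}) we have $\alpha=U(I+\xi\eta)$. Here $U$ is block unitriangular with blocks $x_zx_{z'}$ for $z'<z$, the block column $U\xi$ has entries $x_z$, and the block row $\eta$ has entries $x_z(h_z-I)$. Solving for $\xi$ gives
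$$I+\eta\xi=\sum_z\lambda_zh_z,\qquad \lambda_z=x_z^2\prod_{z'<z}(1-x_{z'}^2),\qquad\sum_z\lambda_z=1.$$
The matrices $(I+\xi\eta)\oplus I$ and $I\oplus(I+\eta\xi)$ differ by block elementary factors with entries $\pm\xi,\pm\eta$. Scaling these entries, and the off-diagonal entries of $U$, gives a polynomial and hence a simplicial homotopy from $\alpha$ to $-M_0^{-1}\sum\lambda_zz$, placed on new indices. Now scale the off-diagonal column of each $z$ to zero, and deform the $\lambda_z$ linearly to the coordinates of the last vertex map. We arrive at a translate of $\ell$, which is onto $H_q(\G_0)$ by the choice of $W$.
\end{proof}

\section{The Computation of the Cohomology}

We first bound the homology which is supported on graphs with a marked vertex.

Let $\prec$ be a partial order on $\Gamma^0$. A \emph{$\prec$-move} replaces, for each vertex $i$, the set of edges leaving $i$ by an expansion of it in $\Ex(\Gamma,\{j:j\succ i\})$. The edges of the new graph are paths in the old one, and $M_\Gamma$ is multiplied on the left by an element of $T^\prec$. For a fixed order these moves form a category. Treating smaller vertices first, we see that a move is a composite of row expansions. So substituting paths for edges is a flow equivalence which fixes the classes of the vertices.

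Let $M_0$ be a nonsingular integer matrix indexed by $J\sqcup\{*\}$, where $|J|=n$, and suppose that its row $*$ is strictly positive. Consider the graphs in which every vertex has an edge to $*$ and
$$M_\Gamma=\begin{pmatrix}w^{-1}&c\\0&1\end{pmatrix}M_0,\qquad w\in SL_n(\Z),\quad c\in\Z^n.$$
Let $\mathcal L(M_0)$ be the union of the nerves of their categories of $\prec$-moves, over all partial orders in which $*$ is the greatest element.

\begin{lemma}\label{lemma:L}
The map $\mathcal L(M_0)\to\V_n$, $\Gamma\mapsto w$, is a homology isomorphism.
\end{lemma}

\begin{proof}
Using the cover of $\V_n$ by cosets, it is enough to show that the category of $\prec$-moves between the graphs over one coset $wT^\prec$ is acyclic. List $J$ as $j_1,\dots,j_n$, with larger elements first. Let $\mathcal C_m$ be the category obtained by recording only the edges which leave $*,j_1,\dots,j_m$. Then $\mathcal C_0$ is acyclic.

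The functor $\mathcal C_m\to\mathcal C_{m-1}$ is fibred, the cartesian morphisms being those which expand no edge leaving $j_m$. Let $R=\{j:j\succ j_m\}$. The fibre consists of the objects $Y$ of $\Ex(\Gamma,R)$ which have an element over $*$, and for which $[Y]$ lies in a given coset of the span of the rows in $R$. Such objects exist, are large, and are closed under expansion, because row $*$ is positive. The rows in $R$ are independent. So the fibre is acyclic by Lemma \ref{lemma:Ex}, and the lemma follows by induction on $m$.
\end{proof}

\begin{lemma}\label{lemma:upper}
Let $\Gamma$ be a nonsingular graph with one mark and nonsingular core. Let $\bar\Gamma$ be $\Gamma$ with the mark forgotten. The image of $H_q(\T(\Gamma))\to H_q(\T(\bar\Gamma))$ has dimension at most $\beta_q$.
\end{lemma}

\begin{proof}
Let $(K;e;\rho)$ be the triple of $\Gamma$, and put $B^\circ=K/\langle e\rangle$. By Lemma \ref{lemma:class}(b), $H_q(\T(\Gamma))=H_q(\T(\Gamma^\circ))$. Fix a finite dimensional subspace $H$ of this space. We will show that its image lies in the image of $H_q(\mathcal L(M_0))$ for some $M_0$ with $n$ large. This suffices by Lemma \ref{lemma:L} and Theorem \ref{thm:2}.

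\emph{Step 1: weights.}
By Proposition \ref{prop:F}, a classifying space for $\T(\Gamma^\circ)$ is formed by the strongly connected graphs $C$ flow equivalent to $\Gamma^\circ$, with an identification $B(C)=B^\circ$. We label them as before, but now by pairs $j=(x_j,b_j)\in\Q_{>0}\times B^\circ$, ordered by $x_j$. We require $b_j$ to be the class of the vertex being labelled, and we require $Mx>0$ in the labelled graph. The second condition says that for each $v$,
$$\sum_{v'}(A_C)_{vv'}\min_{j\in F_{v'}}x_j>\max_{j\in F_v}x_j.$$
Both conditions pass to first return graphs.

These labellings of $C$ again form a contractible poset. To see this, take a generic positive rational vector $a$ with $M_Ca>0$, close to a Perron--Frobenius vector. Replace each $x_j$, $j\in F_v$, by $(1-t)x_j+ta_v$, obtaining $F^t$. For finitely many $F$ and a fine generic rational subdivision $(t_i)$ of $[0,1]$, all the $F^{t_i}\cup F^{t_{i+1}}$ are labellings of the required kind. Also $F^1$ does not depend on $F$.

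So $H$ is supported on the labelled graphs whose vertices lie in some finite set $J$ of labels. We enlarge $J$ so that $n=|J|$ is large and the $b_j$ exhaust $B^\circ$.

\emph{Step 2: a constant vertex set.}
For such a labelled graph $C$, let $\mathcal J(C)$ be the category of ways to attach the missing vertices $j\in J$ to $C$ as sources. We require that the ranges of the edges leaving $j$ have total class $b_j$, and that $Mx>0$ still holds. Morphisms expand the edges leaving these sources. By Lemma \ref{lemma:Ex}, $\mathcal J(C)$ is acyclic.

A morphism $C'\to C$ gives a functor $\mathcal J(C)\to\mathcal J(C')$, which expands all edges until they end in $C'$. A $k$-simplex of the homotopy colimit of $\mathcal J$ is a chain $C_0\to\dots\to C_k$ together with a chain of $k$ morphisms in $\mathcal J(C_k)$. It determines a chain of $k$ moves between graphs on $J$. These are $\prec$-moves for a single order: put $J\setminus C_k^0$ first, then $C_0^0$, and then $C_k^0\setminus C_0^0$ ordered along its edges. So $H$ is supported on a finite complex $W$ of such chains of moves. All graphs in $W$ satisfy $Mb=0$ in $B^\circ$ and $Mx>0$.

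\emph{Step 3: attaching the mark.}
Choose lifts $\tilde b_j\in K$ of the $b_j$. Put $f_j=\tilde b_j-mx_je$, where $m$ is a large integer that clears all denominators. Choose integers $Q_j>0$ such that $\sum Q_jb_j$ is the image of $\rho$ in $B^\circ$. The element $e$ has infinite order. So for each graph in $W$ the equations
$$\sum_jM_{ij}f_j+P_ie=0,\qquad \sum_jQ_jf_j+De=\rho$$
determine integers $P_i$ and $D$. Up to terms independent of $m$, they equal $m(Mx)_i$ and $mQx$. For large $m$ they are all positive.

Attach a mark $*$ with column $P$ and row $(Q,D)$. Sending $j$ to $f_j$ and $*$ to $e$ identifies the triple of the resulting graph with $(K;e;\rho)$, by the five lemma. A move multiplies $M$ and $P$ by the same matrix, so the moves in $W$ extend to the marked graphs. The choices of the new edge sets form connected groupoids with finite automorphism groups. We thus get a complex $\widehat W$ with the homology of $W$, and a map $\widehat W\to B\T(\Gamma)$ whose image in homology contains $H$.

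The matrices of the graphs in $\widehat W$ have the same positive row $*$, the same row lattice and the same determinant. Every vertex has an edge to $*$. So after the mark is forgotten, the map factors through some $\mathcal L(M_0)$.
\end{proof}

Fix a finitely generated abelian group $B$ of rank $r$, a basis $u_1,\dots,u_r$ of a complement to its torsion, and a sign. Let $\Sc$ be the groupoid of nonsingular graphs of this sign with $r$ marks, together with an identification of the triple with $(B;0;u)$. Morphisms must preserve the identification. We call these $r$ marks the \emph{base marks}. The core of an object of $\Sc$ has Bowen--Franks group $B$, so it is singular when $r>0$.

We resolve $\Sc$ as in Quillen's method for homological stability. An object of $\Sc_k$, $k\ge0$, is an object of $\Sc$ with $k+1$ further nonempty lists of marks, called \emph{packets}. We require that deleting the base marks and any nonempty set of packets leaves a nonsingular graph. If $r=0$, each packet must be a single mark. Forgetting packets makes $\Sc_\bullet$ a semisimplicial groupoid over $\Sc$.

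\begin{lemma}\label{lemma:res}
(a) The automorphism group of an object $\Gamma$ of $\Sc_k$ is $\T(\Gamma)$. The semisimplicial set $\pi_0\Sc_\bullet$ is contractible.

(b) The map $H_*(|\Sc_\bullet|)\to H_*(\Sc)$ is onto.
\end{lemma}

\begin{proof}
(a) An automorphism of a triple which is trivial on the finite group $K/\langle\rho\rangle$ differs from the identity by a homomorphism from that group to the free group $\langle\rho\rangle$. So it is trivial, which gives the first statement.

By Lemma \ref{lemma:class}, $\pi_0\Sc_k$ is the set of isomorphism classes of triples over $(B;0;u)$ for which the relevant principal minors of $G$ are nonzero. We cone off any finite subcomplex by adding a packet. If $r=0$, replace $K$ by $K\oplus\Z$, and let the new $e$ and $\rho$ both be the new generator. If $r>0$, replace $K$ by $K\oplus\Z^r$. Let the new $\rho'_a$ be the basis of $\Z^r$, put $e'_a=\rho'_a+\rho_a$, and add $t\rho'_a$ to $e_a$, where $a$ runs over the base marks. This commutes with forgetting the old packets.

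Taking a Schur complement in the new packet turns a minor which involves it into the corresponding old minor, with $tI$ added to the base block. That is a nonzero polynomial in $t$. Indeed, it is nonzero at $t=0$ if some old packet is present, and otherwise it is $\pm t^r$. So a suitable integer $t$ works for the whole finite subcomplex.

(b) By Proposition \ref{prop:F} we may replace $\Sc$ by the corresponding category of first return maps. For an object $\Gamma$ put $h=(I-A_\Gamma)^{-1}$. Write $h_{0v}$ and $h_{v0}$ for the parts of column $v$ and of row $v$ on the base marks. The base block of $h$ is zero by (\ref{equ:G}).

A \emph{pattern} is a primitive closed path $\gamma$ in the core, together with a proper initial subpath $\delta$, running from $v$ to $v'$ say. Its \emph{matrix} is $h_{0v}h_{v'0}$. Call a list of patterns \emph{good} if the sum of their matrices has positive definite symmetric part. For $r=0$ a good list means a single pattern.

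As $v$ runs over the cyclic component of the core, the vectors $h_{0v}$ span $\Q^r$, since they are the coordinates of a basis of $Z(\Gamma^\circ)\otimes\Q$. The vectors $-h_{v0}$ are the coordinates of the vertex classes in $B\otimes\Q$, so they span $\Q^r$ with nonnegative coefficients. Every pair $v,v'$ occurs for infinitely many periodic orbits. So there are good lists which avoid any finite set of periodic orbits.

Let $W_k(\Gamma)$ be the set of $(k+1)$-tuples of good lists in which all patterns belong to different periodic orbits. By what we just said, $W_\bullet(\Gamma)$ is contractible. It is also functorial for first return maps. So every class in $H_*(\Sc)$ is supported on a finite subcomplex of the homotopy colimit of the $W_\bullet(\Gamma)$. It remains to map such a subcomplex to $|\Sc_\bullet|$ over $\Sc$.

Take one large $m$, and replace each pattern by the word $w=\gamma^m\delta$. Call a maximal part of a path which is a factor of some $\gamma^\infty$ a \emph{run}. By the theorem of Fine and Wilf, two different runs overlap in a bounded number of edges. In particular, none of the words in a tuple is a factor of another. For such a tuple form the pattern matching graph $\Gamma^\sharp$ of Aho and Corasick \cite{AC}. Its vertices are the vertices of $\Gamma$ and the initial subpaths of the words. An edge $\varepsilon$ of $\Gamma$ leads from $u$ to the longest terminal subpath of $u\varepsilon$ which is a vertex of $\Gamma^\sharp$.

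The shift of $\Gamma^\sharp$ is conjugate to that of $\Gamma$, with the same base marks. A path visits the vertex $w$ exactly when it has just read the word $w$. We mark these vertices. First return maps preserve the occurrences of the words, so they induce morphisms of the resulting marked graphs. Omitting a word agrees, up to canonical isomorphism, with forgetting its mark. We only have to check that $\Gamma^\sharp$ is an object of $\Sc_k$ for large $m$.

Any finite part of a bi-infinite core path which avoids the words can be prolonged inside that path until both of its ends are free of long runs. It is enough to stop one edge after the end of a long run. Two such parts can be joined by a path of bounded length, and this creates no occurrence of a word. So the avoiding paths form an infinite irreducible shift, and the new core is admissible. Inside the core one can leave $\gamma^\infty$ within one period, forwards or backwards. So each new mark is joined to the new core as required, and so is each base mark.

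Finally, count paths by generating functions and evaluate at $1$. For $\Gamma^\sharp$ the entries of $G$ between the base marks and a word are $h_{0v}$ and $h_{v'0}$. The entry between two words is an entry of $h$ plus the number of their overlaps. So for any nonempty set of lists, the block on their words is $mI+O(1)$. Its Schur complement is $-\Sigma/m+O(m^{-2})$, where $\Sigma$ is the sum of the matrices of their patterns. As $\Sigma$ has positive definite symmetric part, the required minors are nonzero.
\end{proof}

\begin{prop}\label{prop:main}
The map $\alpha:\Sc\to\G_0$ is a homology isomorphism. In particular $\Sc$ is connected.
\end{prop}

\begin{proof}
We use the spectral sequence $E^1_{k,j}=H_j(\Sc_k)\Rightarrow H_{k+j}(|\Sc_\bullet|)$.

(Case {\bf I}): $r=0$. Here $\Sc$ is connected by Theorem \ref{thm:1}. We use induction on the degree $q$, for all finite $B$ and both signs together.

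Let $\Gamma$ be an object of $\Sc_k$ and let $j<q$. By Lemma \ref{lemma:class}(b) and the induction hypothesis, $H_j(\T(\Gamma))=H_j(\T(\Gamma^\circ))$ has dimension $\beta_j$. So by Proposition \ref{prop:lower}, $\alpha$ identifies it with $H_j(\G_0)$. These identifications commute with the face maps. By Lemma \ref{lemma:res}(a) we get $E^2_{k,j}=0$ for $k>0$ and $j<q$. By Lemma \ref{lemma:res}(b), $H_q(\Sc)$ is therefore spanned by the images $I_\Gamma$ of the spaces $H_q(\T(\Gamma))$ with $\Gamma$ in $\Sc_0$.

For $\Gamma$ in any $\Sc_k$, the image $I_\Gamma$ maps onto $H_q(\G_0)$ by Proposition \ref{prop:lower}. For $k=0$ its dimension is at most $\beta_q$ by Lemma \ref{lemma:upper}. For $k=1$ it is contained in the images belonging to both faces, so these three spaces are equal. Since $\pi_0\Sc_\bullet$ is connected, all the $I_\Gamma$ with $\Gamma$ in $\Sc_0$ coincide. Hence $\alpha_*:H_q(\Sc)\to H_q(\G_0)$ is an isomorphism.

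(Case {\bf II}): $r>0$. The cores of the objects of $\Sc_k$ are nonsingular. So by Case I, Lemma \ref{lemma:class}(b) and Proposition \ref{prop:lower}, $\alpha$ is a homology isomorphism on every component of every $\Sc_k$. By Lemma \ref{lemma:res}(a), the composite
$$H_*(|\Sc_\bullet|)\longrightarrow H_*(\Sc)\longrightarrow H_*(\G_0)$$
is an isomorphism. The first map is onto by Lemma \ref{lemma:res}(b), so both maps are isomorphisms.
\end{proof}

Now let $A$ be any irreducible matrix which is not a permutation. Put $M=A-I$, let $B$, $B'$, $Z$ be the groups of its graph, and let $r$ be their rank. Fix $u_1,\dots,u_r$ as above, and a basis of $Z$. Choose nonnegative matrices $Q$ and $P$ such that the rows of $Q$ represent the $u_a$, and $z\mapsto zP$ is the coordinate map $Z\to\Z^r$. Attach $r$ marks by $Q$ and $P$, with no edges between marks, and call the result $\Gamma$. Its triple is $(B;0;u)$. So for the appropriate sign it is an object of $\Sc$.

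Let $\mathcal I_A\subset\M_A$ be the subgroup acting trivially on $B$ and $B'$. The exact sequences
$$0\longrightarrow Z(C)\longrightarrow\Z^{C^0}\xrightarrow{M_C}\Z^{C^0}\longrightarrow B(C)\longrightarrow0$$
are functorial in the objects $C$ of $\F_0$. By Proposition \ref{prop:F} their Yoneda class gives an element
$$c\in H^2(\M_A;\Hom(B,Z)\otimes\Q).$$
Consider the pairs $(C,Q)$, where $C$ lies in the covering of $\F_0$ belonging to $\mathcal I_A$, and $Q$ is an integer matrix whose rows represent the $u_a$. A morphism $(C',Q')\to(C,Q)$ is a morphism $C'\to C$ together with a matrix $y$ such that $Q'=Q+yM_C$. This category classifies a central extension
$$1\longrightarrow Z^r\longrightarrow\widetilde{\mathcal I}_A\longrightarrow\mathcal I_A\longrightarrow1,$$
whose rational class is, up to sign, $(c(u_1),\dots,c(u_r))$.

\begin{lemma}\label{lemma:core}
(a) The image of $\M_A$ in $GL(B/\mathrm{torsion})\times GL(Z)$ is $\Lambda_r$.

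(b) Restriction to the core lifts to a surjection $\T(\Gamma)\to\widetilde{\mathcal I}_A$ with acyclic kernel.
\end{lemma}

\begin{proof}
(a) Changing the two bases by $(g,g')$ multiplies $\det M_\Gamma$ by $\det g\det g'$. By Lemma \ref{lemma:N}(a), an element of $\M_A$ carries $\Gamma$ to a marked graph with the same core and the same determinant. So its image lies in $\Lambda_r$. Conversely, changing the bases by an element of $\Lambda_r$ gives another object of $\Sc$ with the same core. Since $\Sc$ is connected, the change is induced by a flow equivalence.

(b) An element of $\T(\Gamma)$ acts trivially on $K=B$. So it acts trivially on the torsion subgroup $\operatorname{Ext}(B,\Z)$ of $B'$. It also fixes the classes of the columns of $P$, which generate $B'$ modulo torsion. Hence its restriction lies in $\mathcal I_A$.

Conversely, an element of $\mathcal I_A$ carries $\Gamma$ to a marked graph with the same core, in which the rows of $Q'$ and the columns of $P'$ have the same classes as before. By Lemma \ref{lemma:Ex}(b), column expansions make $P'=P$. We have $Q'=Q+yM$ for some $y$. Since $ZP=\Z^r$, we can choose $y$ so that also $D'=D+yP$. Row expansions then make the two graphs isomorphic. So $\T(\Gamma)\to\mathcal I_A$ is onto, with kernel $\mathcal N$.

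Sending a marked graph to its core and its matrix $Q$ is a functor from first return maps to the category of pairs above. It gives the lift $\T(\Gamma)\to\widetilde{\mathcal I}_A$. In the zigzag describing a row or column expansion at a mark, the core changes only by a redundant edge. Contracting redundant edges is a natural quasi-isomorphism of the complexes $C(\cdot)$. Under it, a row expansion goes to its firing vector and a column expansion goes to zero. So on $\mathcal N$ the lift is $(y,x)\mapsto\pm y$, in the notation of Lemma \ref{lemma:N}(b).

The columns of $x$ range over $\Hom(B,\Z)$, and the rows of $Q$ are a basis of $B$ modulo torsion. So for each $y\in Z^r$ the equation $yP+Qx=0$ has exactly one solution $x$. Hence $\mathcal N\to Z^r$ is onto with acyclic kernel.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $A$ be an irreducible nonnegative integer matrix which is not a permutation, and let $r$ be the corank of $I-A$. There is a map from $B\M_A$ to the space $Y_r$ of (\ref{equ:Y}) which is an isomorphism on rational cohomology. The kernel of $\M_A\to\Lambda_r$ has rational cohomology
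$$\Q[c_{ab}:1\le a,b\le r]\otimes\Q[x_4,x_8,\dots],\qquad\deg c_{ab}=2.$$
In particular:

(1) If $\det(I-A)\neq0$, then $H^*(\M_A;\Q)=\Q[x_4,x_8,\dots]$.

(2) If $r=1$, then $H^*(\M_A;\Q)=\Q[c,x_4,x_8,\dots]$ with $\deg c=2$.

(3) If $r\le3$, then $H^*(\M_A;\Q)\cong H^*(\Lambda_r;\Q[c_{ab}])\otimes\Q[x_4,x_8,\dots]$ as graded vector spaces.

(4) If $r$ is large compared with $q$, the Bowen--Franks representation induces an isomorphism $H^q(GL_r(\Z);\Q)\to H^q(\M_A;\Q)$. In this range $H^*(\M_A;\Q)$ is an exterior algebra on generators of degrees $5,9,13,\dots$.
\end{thm}

\begin{proof}
Let $\mathcal I'_A$ be the kernel of $\M_A\to\Lambda_r$. It contains $\mathcal I_A$ with finite index. It is classified by the labelled graphs $C$ in the component of $A$, equipped with bases of $B(C)/\mathrm{torsion}$ and $Z(C)$ transported from ours. The group $\Lambda_r$ acts freely on this category.

We first extend $\alpha$ to it. A \emph{border} of $C$ over $\Q[\Delta^k]$ is a matrix
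$$\begin{pmatrix}D&Q\\P&M_C\end{pmatrix}$$
in which the rows of $Q$ represent the chosen basis of the cokernel, and the columns of $P$ are dual to the chosen basis of the kernel. Its determinant is a nonzero constant. The borders form a simplicial affine space, which is contractible. They restrict along first return maps by Schur complements. So we do not change the homotopy type if we equip each chain of length $k$ with a border of its last graph over $\Q[\Delta^k]$.

Apply (\ref{equ:alpha}) to the bordered matrices, with $x=1$ on the $r$ new indices, and take the inverse. A change of bases multiplies the border rows by $g$ and the border columns by $g'^{-1}$. After a constant translation in one of the other indices, we therefore get a $\Lambda_r$-equivariant map $B\mathcal I'_A\to\G_0$. Together with the class $c$ it gives a map $B\M_A\to Y_r$ over $B\Lambda_r$.

The marks of an object of $\Sc$ are a border of its core. So the composite $B\T(\Gamma)\to B\mathcal I_A\to\G_0$ is $\alpha$, up to inversion and translation. By Proposition \ref{prop:main} and Lemma \ref{lemma:core}(b), the map $B\widetilde{\mathcal I}_A\to\G_0$ is a homology isomorphism. It is the map on homotopy fibres of
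$$B\mathcal I_A\longrightarrow K(Z^r,2)\times\G_0$$
over $K(Z^r,2)$, so this map is a homology isomorphism too. After $Z^r$ is replaced by $\Q^{r\times r}$, it factors through $B\mathcal I'_A$. By the transfer, $H_*(\mathcal I_A)\to H_*(\mathcal I'_A)$ is onto. Hence $B\mathcal I'_A\to K(\Q^{r\times r},2)\times\G_0$ is a homology isomorphism. This gives the cohomology of the kernel. Comparing Serre spectral sequences over $B\Lambda_r$ gives the first statement.

Let $Y'_r=K(\Q^{r\times r},2)_{h\Lambda_r}$. Scalars act on it with different weights on the different symmetric powers, so $H^*(Y'_r)=H^*(\Lambda_r;\Q[c_{ab}])$. The fibration $Y_r\to Y'_r$ is a component of the pullback of the diagonal $B\G\to B\G\times B\G$. So we may take $x_{4i}$ to transgress to $b_{4i+1}-b'_{4i+1}$, where $b_{4i+1}$ and $b'_{4i+1}$ are the Borel classes of the two factors $GL_r(\Z)$.

For $r\le3$ these classes vanish, because $GL_r(\Z)$ then has virtual cohomological dimension at most $3$. The Leray--Hirsch theorem gives (3). Since $\Lambda_0$ is trivial and $\Lambda_1=\{\pm(1,1)\}$ acts trivially on $c$, we also get (1) and (2).

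For (4), the Cauchy formula writes the part of $\Q[c_{ab}]$ of polynomial degree $j$, $0<j<r$, as a sum of tensor products of nontrivial irreducible representations of the two copies of $SL_r$. By Borel \cite{Bo81}, for fixed $j$ the cohomology of $SL_r(\Z)$ with these coefficients vanishes in a range of degrees that tends to infinity with $r$. So in such a range $H^*(Y'_r)=H^*(\Lambda_r)$, which by \cite{Bo74} is the exterior algebra on the $b_{4i+1}$ and $b'_{4i+1}$. The transgressions cancel the $x_{4i}$ against the differences $b_{4i+1}-b'_{4i+1}$. What remains is the exterior algebra on the $b_{4i+1}$, which is the stable cohomology of $GL_r(\Z)$.
\end{proof}

\begin{thebibliography}{BCE17}

\bibitem[AC75]{AC} A. Aho, M. Corasick, \emph{Efficient string matching: an aid to bibliographic search}, Comm. ACM 18 (1975).

\bibitem[Bo74]{Bo74} A. Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

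\bibitem[Bo81]{Bo81} A. Borel, \emph{Stable real cohomology of arithmetic groups II}, in Manifolds and Lie Groups, Progr. Math. 14, Birkh\"auser, 1981.

\bibitem[BF77]{BF} R. Bowen, J. Franks, \emph{Homology for zero-dimensional nonwandering sets}, Ann. of Math. 106 (1977).

\bibitem[B02]{B02} M. Boyle, \emph{Flow equivalence of shifts of finite type via positive factorizations}, Pacific J. Math. 204 (2002).

\bibitem[BCE17]{BCE} M. Boyle, T. M. Carlsen, S. Eilers, \emph{Flow equivalence and isotopy for subshifts}, Dyn. Syst. 32 (2017); arXiv:1511.03478.

\bibitem[BC18]{BC} M. Boyle, S. Chuysurichay, \emph{The mapping class group of a shift of finite type}, J. Mod. Dyn. 13 (2018); arXiv:1704.03916.

\bibitem[BW04]{BW} M. Boyle, J. Wagoner, \emph{Positive algebraic $K$-theory and shifts of finite type}, in Modern Dynamical Systems and Applications, Cambridge Univ. Press, 2004.

\bibitem[Br92]{Br} K. S. Brown, \emph{The geometry of finitely presented infinite simple groups}, in Algorithms and Classification in Combinatorial Group Theory, Springer, 1992.

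\bibitem[E19]{E19} J. Epperlein, \emph{Wagoner's complexes revisited}, arXiv:1911.06236.

\bibitem[F84]{F84} J. Franks, \emph{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam. Systems 4 (1984).

\bibitem[H94]{H94} D. Huang, \emph{Flow equivalence of reducible shifts of finite type}, Ergodic Theory Dynam. Systems 14 (1994).

\bibitem[I02]{I02} K. Igusa, \emph{Higher Franz--Reidemeister Torsion}, AMS/IP Stud. Adv. Math. 31, 2002.

\bibitem[L25]{L25} X. Li, \emph{Ample groupoids, topological full groups, algebraic $K$-theory spectra and infinite loop spaces}, Forum Math. Pi 13 (2025).

\bibitem[M15]{M15} H. Matui, \emph{Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. 705 (2015).

\bibitem[PS75]{PS} W. Parry, D. Sullivan, \emph{A topological invariant of flows on $1$-dimensional spaces}, Topology 14 (1975).

\bibitem[Q73]{Q73} D. Quillen, \emph{Higher algebraic $K$-theory I}, in Lecture Notes in Math. 341, Springer, 1973.

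\bibitem[St92]{St} M. Stein, \emph{Groups of piecewise linear homeomorphisms}, Trans. Amer. Math. Soc. 332 (1992).

\bibitem[S81]{S81} A. Suslin, \emph{On the equivalence of $K$-theories}, Comm. Algebra 9 (1981).

\bibitem[S82]{S82} A. Suslin, \emph{Stability in algebraic $K$-theory}, in Lecture Notes in Math. 966, Springer, 1982.

\bibitem[SW19]{SW} M. Szymik, N. Wahl, \emph{The homology of the Higman--Thompson groups}, Invent. Math. 216 (2019).

\bibitem[W87]{W87} J. Wagoner, \emph{Markov partitions and $K_2$}, Publ. Math. IH\'ES 65 (1987).

\bibitem[We13]{We} C. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
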